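\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\proof}[1][Proof]{\noindent\underline{\bf #1}. }
\newcommand{\QED}{\mbox{}\hfill$\square$\medskip\par}

\begin{document}
\centerline{\Large\bf Periodic orbits and the magnetic response}
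\vskip 3mm
\centerline{\Large\bf of an interacting electron gas}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $N$ spinless fermions be confined by a potential, placed in a magnetic field, and coupled by a smooth pair interaction of positive type, in the mean-field scaling and with no smallness condition. We study the magnetization $M$ and the susceptibility $\chi$ of the exact $N$-body Gibbs state, without any smearing. Down to temperatures of order $\hbar$, the free energy is determined up to $O(1/N)$, by a formula which can be differentiated in the field. In dimension 2, at temperatures $\hbar|\log\hbar|/s$ with $s$ arbitrary, this expresses $M$ and $\chi$ through the periodic orbits of the Thomas--Fermi Hamiltonian and through pairs of such orbits. It follows that the susceptibility averaged over $N$ detects the classical dynamics. It tends to Landau's diamagnetic value when the periodic orbits are isolated. In the presence of resonant tori, as in a circular anharmonic dot, it is paramagnetic and grows like a power of $N$.
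\end{abstract}

\section{Introduction}

A macroscopic electron gas is weakly diamagnetic, as Landau showed. A small and clean one can behave quite differently. L\'evy, Reich, Pfeiffer and West \cite{lrpw} measured an array of isolated two-dimensional dots of integrable shape, and found an average response which is paramagnetic and about a hundred times larger than Landau's. Such experiments led to the idea that orbital magnetism can tell integrable from chaotic motion.

The explanation proposed by physicists \cite{vo,ruj} has two steps. The trace formulas of Gutzwiller \cite{gu} and Berry--Tabor \cite{bt} write the response of one sample as a sum over periodic orbits. This sum oscillates, and disappears when samples of different sizes are averaged. What survives is quadratic in the oscillations. It is present because the number of electrons is fixed \cite{agi} and because electrons repel each other \cite{sc,ubroj}. That a one-particle orbit sum should make sense for interacting particles is itself an old prediction, due to Luttinger \cite{lu} for the de Haas--van Alphen effect and to Strutinsky \cite{st} for nuclei; see \cite{untb,kr} for quantum dots.

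The mathematical theory has dealt with the first step. Helffer and Sj\"ostrand \cite{hs} treated the de Haas--van Alphen effect in crystals, and Fournais \cite{fo} the semiclassical current. Our starting point is the work of Combescure and Robert \cite{cr}, who obtained a periodic orbit formula for a smeared out magnetization of free electrons at fixed chemical potential. In that setting the quadratic term is absent. The present paper considers the true response of $N$ interacting electrons, with two aims:
\begin{description}
\item{\quad -} reduce the $N$-body problem to a one-particle problem, with an error smaller than the contribution of a single periodic orbit;
\item{\quad -} derive the terms due to pairs of orbits, and prove that the averaged susceptibility distinguishes resonant tori from isolated orbits.
\end{description}

The first aim requires high precision. In the mean-field scaling the free energy is of order $N$, and its leading term is given by Thomas--Fermi theory \cite{fls,lmt}. That term does not depend on the field. An isolated orbit contributes at order $\hbar$, like the correlation energy. The latter has been computed for ground states of homogeneous gases by Benedikter, Nam, Porta, Schlein and Seiringer \cite{bnpss}, and by Christiansen, Hainzl and Nam \cite{chn}, who include the Coulomb potential; see \cite{cl,blps} for recent progress. Here we need a confined gas at positive temperature, and a remainder which remains small after two differentiations in the field, each of which costs about $1/\hbar$. To our knowledge no periodic orbit formula has been proved for the magnetic response of an interacting gas, and the paramagnetic average has not been proved even for free electrons.

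We use the auxiliary field of Stratonovich and Hubbard \cite{hu}. For interactions of positive type the resulting integrand has modulus at most one, a fact exploited for bosons by Fr\"ohlich, Knowles, Schlein and Sohinger \cite{fkss}. The field is a white noise in time. A gauge transformation, of a kind familiar in physics \cite{ka}, turns it into a small continuous vector potential. Our main estimates (Lemmas \ref{det} and \ref{dom}) control the fermion determinant in this form, also for complex magnetic fields.

Two restrictions should be stated. The interaction is smooth: it may be a Coulomb potential softened by the thickness of the sample, but not the bare one, and the short range effects of \cite{ubroj} are not covered. Also, while the reduction to one particle holds down to $k_BT=\hbar/\sigma$ for every $\sigma$, the explicit orbit sums are obtained at temperatures larger by a logarithm.

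The paper is organized as follows.
\begin{itemize}
\item Section 2 introduces the model and its self-consistent field.
\item Section 3 computes the free energy up to $O(1/N)$, together with its derivatives, in any dimension $n\ge2$ and with no assumption on the classical flow (Theorem \ref{main}).
\item Section 4 proves the trace formula for $M$ and $\chi$ in dimension 2 (Theorem \ref{trace}).
\item Section 5 averages over $N$ and obtains the alternative between Landau diamagnetism and a large paramagnetism (Theorem \ref{av}).
\end{itemize}

\section{The self-consistent field}

We begin with the notation and the standing assumptions. The dimension is $n\geq2$, and $\hbar$ is tied to the number of particles by
\[
(2\pi\hbar)^nN=1 .
\]
Let $\widehat H_\kappa$ be the Weyl quantization of $H_\kappa=\frac12(p-\kappa a(q))^2+V(q)$. The potentials $V$, $a$ and the interaction $w$ are real and $C^\infty$, and
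\[ V\geq1,\qquad |\partial^\alpha V|\leq C_\alpha V, \tag{H.1}\]
\[ |\partial^\alpha a|\leq C_\alpha V^{1/2}, \tag{H.2}\]
\[ c(1+|q|)^{s_0}\leq V(q)\leq C(1+|q|)^{s_0}\quad\hbox{for some }s_0>0, \tag{H.3}\]
\[ w\ \hbox{is the Fourier transform of a finite positive measure.} \tag{H.4}\]
Examples are $w=0$ and $w(q)=C(|q|^2+c^2)^{-1/2}$. On $\wedge^NL^2(\R^n)$ we set
\[
\mathbb H_N=\sum_{i=1}^N\widehat H_\kappa^{(i)}+\frac1N\sum_{i<j}w(q_i-q_j).
\]
With $\beta=1/k_BT$, the free energy, magnetization and susceptibility are
\[
F=-\beta^{-1}\log\Tr e^{-\beta\mathbb H_N},\qquad M=-\partial_\kappa F,\qquad \chi=\partial_\kappa M .
\]
The sign is opposite to that of \cite{cr}; for us $\chi<0$ means diamagnetism. We put
\[
f_\beta(x)=(1+e^{\beta x})^{-1},\qquad \sigma=\beta\hbar,\qquad \eps=(\beta/N)^{1/2}.
\]
All estimates are for large $N$, uniformly in the range
\begin{equation}\label{range}
|\kappa|\leq\kappa_1,\qquad \hbar^{-1/2}\leq\beta\leq\sigma_1/\hbar ,
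\end{equation}
where $\kappa_1$ and $\sigma_1$ are arbitrary. Note that $\eps\to0$.

Let $(v_k)_{k\geq1}$ be an orthonormal basis of the real Hilbert space with reproducing kernel $w(q-q')$, and let $v_0=1$. Then
\begin{equation}\label{basis}
w(q-q')=\sum_{k\geq1}v_k(q)v_k(q'),\qquad \sum_{k\geq0}|\partial^\alpha v_k(q)|^2\leq C_\alpha .
\end{equation}
For $u=(u_0,u_1,\dots)\in\ell^2$ write $v_u=\sum u_kv_k$, $\Pi u=(0,u_1,\dots)$ and $P=H_\kappa+v_u$. Thus $-u_0$ is a chemical potential. The Hartree and Thomas--Fermi theories, in dual form, consist in maximizing over real $u$ the concave functions
\begin{align*}
\cG(u)&=-(\beta N)^{-1}\log\det(1+e^{-\beta\widehat P})-u_0-\tfrac12|\Pi u|^2,\\
\cG_*(u)&=\int\min(P,0)\,dq\,dp-u_0-\tfrac12|\Pi u|^2 .
\end{align*}
The second does not depend on $\kappa$, tends to $-\infty$ at infinity, and has a unique maximizer $u_*$. The Thomas--Fermi potential $U=V+v_{u_*}$ is characterized by
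\begin{equation}\label{TF}
U=V+w*\rho_*-\mu,\qquad \rho_*(q)=\mathrm{vol}\{p:\tfrac12p^2+U(q)<0\},\qquad\int\rho_*=1 ,
\end{equation}
with $\mu$ a constant. We assume
\[ \nabla U\neq0\ \hbox{ on }\ \{U=0\}. \tag{H.5}\]
Then the Fermi surface $\Sigma=\{\frac12(p-\kappa a)^2+U=0\}$ is non-critical. Integrals over energy surfaces are always taken with the Liouville measure. Near $u_*$ the function $\cG_*$ is smooth, and its Hessian at $u_*$ is $-(\Pi+K_*)$, where $(K_*)_{kl}=\int_\Sigma v_kv_l$. Since $K_*$ is bounded and non-negative and $(K_*)_{00}=|\Sigma|>0$, we have $\Pi+K_*\geq c>0$. The \emph{screened interaction} is
\begin{equation}\label{scr}
w_*(q,q')=\sum_{k,l\geq0}\big((\Pi+K_*)^{-1}\big)_{kl}\,v_k(q)v_l(q').
\end{equation}
It includes the effect of the constraint on $N$: for $w=0$ it is the constant $1/|\Sigma|$.

Let $\cS^b$ be the space of symbols all of whose derivatives are $O((p^2+V)^b)$. An observable and its Weyl symbol are denoted by the same letter. We write $|A|$ for a seminorm of $\cS^b$; it involves finitely many derivatives and may change from line to line. We recall the sharp Weyl law \cite{ro,ds}.

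\medskip\noindent{\bf (S1)} \emph{For $u$ near $u_*$ and $A$ bounded in $\cS^b$, the function $n_A(\lambda)=N^{-1}\Tr[1(\widehat P\leq\lambda)A]$ is $O((1+|\lambda|)^C)$, and equals $\int_{P\leq\lambda}A+O(\hbar)$ uniformly for $\lambda$ near $0$.}

\begin{proposition}\label{hartree}
$\cG$ has a unique maximizer $u=u(\kappa)$, and $|u-u_*|\leq C\hbar$.
\end{proposition}

\proof We have $N^{-1}\Tr[f_\beta(\widehat P)A]=-\int f_\beta'\,n_A$, and $-f'_\beta$ is an even probability density, exponentially localized at the scale $\beta^{-1}\le\hbar^{1/2}$. Taking $A=v_y$ with $|y|=1$ in (S1) gives $\nabla\cG=\nabla\cG_*+O(\hbar)$ near $u_*$. So the radial derivative of $\cG$ is negative on the sphere $|u-u_*|=C\hbar$, for $C$ large. As $\cG$ is continuous and strictly concave, the result follows. \QED

From now on $u$ is this maximizer, and
\[
F_H=N\cG(u),\qquad h=\widehat H_\kappa+v_u,\qquad f=f_\beta(h),\qquad\Lambda=1+|h| .
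\]
The Hartree equations are
\begin{equation}\label{HE}
\Tr f=N,\qquad \Tr[fv_k]=Nu_k\quad(k\geq1).
\end{equation}
Let $e_j,\varphi_j$ be the eigenvalues and eigenvectors of $h$, $f_j=f_\beta(e_j)$, and $A_{ji}=\langle\varphi_j,A\varphi_i\rangle$. By (S1), at most $CN\lambda$ eigenvalues satisfy $|e_j|\leq\lambda$ when $\beta^{-1}\leq\lambda\leq C$. Hence
\begin{equation}\label{count}
\sum_{e_j\leq1}(1+\beta|e_j|)^{-2}\leq CN\beta^{-1},\qquad\sum_{e_j\leq1}(1+\beta|e_j|)^{-1/2}\leq CN\beta^{-1/2}.
\end{equation}
Since $P+C$ is elliptic in $\cS^1$, the symbolic calculus gives, for $A\in\cS^b$,
\begin{equation}\label{ell}
\|A\Lambda^{-b}\|+\hbar^{-1}\|[h,A]\Lambda^{-b-1}\|\leq|A| .
\end{equation}
We shall use the Duhamel scalar product
\[
(A,A')=\frac1N\sum_{i,j}\overline{A_{ji}}A'_{ji}\,f_{ij},\qquad f_{ij}=\frac{f_i-f_j}{e_j-e_i}=\beta\int_0^1f_i(1-f_j)e^{-\beta t(e_j-e_i)}dt .
\]
By convexity, the last integrand is at most $f_i(1-f_j)+f_j(1-f_i)$.

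\begin{lemma}\label{var}
For $A\in\cS^b$ we have $\sum_{i,j}|A_{ji}|^2f_i(1-f_j)\leq\eps^{-2}|A|^2$, and therefore $(A,A)\leq|A|^2$. Moreover $(1,1)\geq c>0$.
\end{lemma}

\proof The terms with $e_i>1$ are negligible, by (\ref{ell}) and $f_i\leq e^{-\beta e_i}$. For the others we use
\[
f_i(1-f_j)\leq C\,\frac{1+\beta^2(e_j-e_i)^2}{1+\beta^2e_i^2}.
\]
This is trivial if $|e_j-e_i|\geq|e_i|/2$, and otherwise the left side is at most $e^{-\beta|e_i|/2}$. We sum over $j$ with (\ref{ell}) and $\beta\hbar\le\sigma_1$, and then over $i$ with (\ref{count}). Finally, by (S1), at least $N/\beta$ eigenvalues satisfy $|e_j|\leq C_1/\beta$ if $C_1$ is large. So $(1,1)=\eps^2\sum f_j(1-f_j)\geq c$. \QED

The operator $\cL=\hbar^{-1}[h,\cdot\,]$ is self-adjoint for this scalar product. For a function $v(q)$, the current $J_v=i\cL v$ has symbol $\nabla v\cdot(p-\kappa a)$. If $b$ is large, (\ref{basis}) and Sobolev's inequality on unit balls give, for every seminorm of $\cS^b$,
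\begin{equation}\label{sum}
\sum_k\big(|v_k|^2+|J_{v_k}|^2\big)<\infty .
\end{equation}
The \emph{polarization matrices} are
\[
K(0)_{kl}=(v_k,v_l),\qquad K(\omega)_{kl}=\Big(v_k,\frac{\cL}{\cL+i\omega}\,v_l\Big)\quad(\omega\in\R\setminus\{0\}).
\]
Their entries are real (exchange $i$ and $j$), and their symmetric parts are non-negative. Multiplication operators commute, so $(v,\cL v')=0$. Together with $\frac{E}{E+i\omega}=\frac{E}{i\omega}+\frac{E^2}{\omega(\omega-iE)}$ this gives
\begin{equation}\label{KJ}
\Big(v,\frac{\cL}{\cL+i\omega}v'\Big)=\frac1{\omega^{2}}\int_0^\infty e^{-\tau}\,(J_v,e^{i\tau\cL/\omega}J_{v'})\,d\tau .
\end{equation}
Denoting Schatten norms by $\|\cdot\|_p$, we conclude from Lemma \ref{var} that
\begin{equation}\label{Kb}
\|K(\omega)\|_1\leq C(1+\omega^2)^{-1},\qquad\Pi+K(0)\geq c>0 .
\end{equation}

\section{The regime of temperature $\hbar/\sigma_1\leq k_BT\leq\hbar^{1/2}$}

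Put $\omega_m=2\pi m/\sigma$ and
\[
\cE=\log\det(\Pi+K(0))+2\sum_{m\geq1}\log\det(1+K(\omega_m)).
\]
This is the sum of the ring diagrams \cite{gb,mw}, adapted to a fixed number of particles. It is real and bounded, by (\ref{Kb}).

\begin{theorem}\label{main}
Assume (H.1--5). In the range (\ref{range}),
\begin{equation}\label{F}
F=F_H-\frac{w(0)}2+\frac1{2\beta}\log\frac{2\pi N}\beta+\frac{\cE}{2\beta}+\mathcal R ,
\end{equation}
where $F_H$, $\cE$ and $\mathcal R$ extend holomorphically to the disc of radius $c/\beta$ around each $\kappa$, and satisfy there
\[
|F_H|\leq CN,\qquad|\cE|\leq C,\qquad|\mathcal R|\leq C/N .
\]
In particular $\partial_\kappa^j\mathcal R=O(\beta^j/N)$ for every $j\geq0$.
\end{theorem}

The proof needs four lemmas. The first is classical.

\begin{lemma}\label{weyl}
Let $A$ be self-adjoint, with $e^{-tA}$ of trace class for all $t>0$. Let $\cU=e^{-A_r/r}\cdots e^{-A_1/r}$, where each $A_j$ is m-sectorial, with real part bounded below by an operator unitarily equivalent to $A$. Then $|\det(1+\cU)|\leq\det(1+e^{-A})$, and the eigenvalues of $\cU$ satisfy $\sum|\lambda_j|^t\leq\Tr e^{-tA}$ for all $t>0$.
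\end{lemma}

\proof If $a_1\leq a_2\leq\dots$ are the eigenvalues of $A$, the generator induced by $A_j$ on $\wedge^k$ has real part at least $a_1+\dots+a_k$. So $|\lambda_1\cdots\lambda_k|\leq\|\wedge^k\cU\|\leq e^{-(a_1+\dots+a_k)}$. Both claims follow from Weyl's majorization inequalities \cite{si}. \QED

Let $\cY$ be the Banach space of complex symbols which are affine in $p$, with the norm
\[
\|Y\|=\max_{|\alpha|\leq r_0}\ \sup\,(p^2+V)^{-1}|\partial^\alpha Y| .
\]
We take $r_0$ so large that (\ref{ell}) and Lemma \ref{var} hold on $\cY$, with $b=1$. Let $Y:[0,1]\to\cY$ take the values $Y_1,\dots,Y_r$ on consecutive intervals of length $1/r$. We put $\|Y\|=\max\|Y_j\|$ and
\[
\cU_Y=e^{-(\beta h+Y_r)/r}\cdots e^{-(\beta h+Y_1)/r},\qquad D(Y)=\frac{\det(1+\cU_Y)}{\det(1+e^{-\beta h})} .
\]

\begin{lemma}\label{det}
There are $c,C>0$, independent of $r$, such that for $\|Y\|<c$
\[
D(Y)=\exp\Big(-\int_0^1\Tr[fY(t)]\,dt+\Gamma(Y)\Big),\qquad|\Gamma(Y)|\leq C\eps^{-2}\|Y\|^2,
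\]
with $\Gamma$ holomorphic. For real $y\in\ell^2$, the quadratic part of $\Gamma(v_y)$ is $\frac12\eps^{-2}(v_y,v_y)$.
\end{lemma}

\proof We first replace $Y$ by $Y^E=1(h\leq E)\,Y\,1(h\leq E)$, which makes the problem finite dimensional, and prove the bound uniformly in $E$. Let $G$ be the inverse of $\partial_t+\beta h$ on antiperiodic functions on $[0,1]$. Its kernel is $e^{-\beta(t-t')h}(1_{t>t'}-f)$, and its eigenvalues are $(i\nu+\beta e_j)^{-1}$ with $\nu\in\pi(2\Z+1)$. So $\|\Lambda G\|\leq C$, and $\|YG\|\leq C\|Y\|$ by (\ref{ell}). For small $Y$ we have the usual loop expansion
\[
\Gamma(Y)=\sum_{k\geq2}\frac{(-1)^{k-1}}k\Tr(YG)^k ,
\]
obtained by differentiating $\log D(\lambda Y)$ in $\lambda$ and expanding $(G^{-1}+\lambda Y)^{-1}$. The term $k=2$ is
\begin{equation}\label{second}
\iint_{t>t'}\sum_{i,j}Y(t)_{ij}Y(t')_{ji}\,f_i(1-f_j)e^{-\beta(t-t')(e_j-e_i)}\,dt\,dt' .
\end{equation}
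It is $O(\eps^{-2}\|Y\|^2)$ by Lemma \ref{var}, and it gives the last assertion.

For $k\geq3$ write $G=G_-+G_+$, where $G_-=G\,1(h\leq1)$. We show that each of the resulting $2^k$ traces is at most $\eps^{-2}(C\|Y\|)^k$.

(a) If only $G_-$ occurs, this follows from
\[
\|G_-\|_3^3\leq C\sum_{e_j\leq1}(1+\beta|e_j|)^{-2}\leq C\eps^{-2}.
\]

(b) If both occur, a cyclic permutation exhibits the factor $YG_-YG_+$. Write $G_-=\sum_{e_j\le1} g_j\otimes|\varphi_j\rangle\langle\varphi_j|$, where $g_j$ acts on $L^2[0,1]$ and $\|g_j\|_2^2\leq C(1+\beta|e_j|)^{-1}$. The kernel of $G_+$ has norm at most $e^{-\beta\tau}$, where $\tau\in[0,1[$ is $t-t'$ modulo 1. Also $\|Y(t)^*\varphi_j\|\leq C\|Y\|$ for $e_j\leq1$. Hence $\|\langle\varphi_j|YG_+\|_2\leq C\beta^{-1/2}\|Y\|$, and by (\ref{count})
\[
\|YG_-YG_+\|_1\leq C\|Y\|^2\beta^{-1/2}\sum_{e_j\leq1}(1+\beta|e_j|)^{-1/2}\leq C\eps^{-2}\|Y\|^2 .
\]

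(c) The traces with only $G_+$ are those of the loop expansion of $\log\det(1+\cU^+)$, where $\cU^+$ is formed with the compressions of $\beta h+Y_j$ to the range of $1(h>1)$. Interpolating (\ref{ell}) with its adjoint gives $\|\Lambda^{-1/2}Y_j\Lambda^{-1/2}\|\leq C\|Y\|$. So for $\|Y\|\leq c$ these compressions have real part at least $\beta h/2$. By Lemma \ref{weyl}, $|\log\det(1+\cU^+)|\leq C\sum_{e_j>1}e^{-\beta e_j/2}\leq1$, and Cauchy's inequalities give the bound.

It remains to let $E\to\infty$, at fixed $N$ and $r$. For large $p$ we have $\|\Lambda^{-1}\|_p<\infty$, and therefore $\|\Lambda^{-1}(Y_j-Y_j^E)\Lambda^{-1}\|_p\to0$. By the resolvent identity and the Cauchy integral over the boundary of a sector, $e^{-t(\beta h+Y_j^E)}$ converges to $e^{-t(\beta h+Y_j)}$ in $\|\cdot\|_p$, for every $t>0$. By the semigroup property and H\"older's inequality it converges in trace norm. Thus $D(Y^E)\to D(Y)$, and the bound passes to the limit by Montel's theorem. \QED

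We can now continue the Hartree solution to complex fields. Fix a real $\kappa$ and set
\[
\kappa'=\kappa+\zeta/\beta,\qquad u'=u+y/\beta,\qquad X=\beta(\widehat H_{\kappa'}-\widehat H_\kappa)+v_y ,
\]
so that $\|X\|\leq C(|\zeta|+|y|)$. By Lemma \ref{det} and (\ref{HE}), the increment of $\beta N\cG$ from $(\kappa,u)$ to $(\kappa',u')$ is
\[
\beta\Tr[f(\widehat H_{\kappa'}-\widehat H_\kappa)]-\Gamma(X)-\tfrac12\eps^{-2}\sum_{k\geq1}y_k^2 .
\]
It is stationary in $y$ when
\begin{equation}\label{stat}
\Pi y+\eps^2\nabla_y\Gamma(X)=0 .
\end{equation}
The left side is holomorphic and bounded on a fixed ball, and vanishes at the origin. Its $y$-derivative there is $\Pi+K(0)\geq c$. The implicit function theorem gives a holomorphic solution $y(\zeta)=O(|\zeta|)$ on a fixed disc. For real $\zeta$ it is real, and then $u'=u(\kappa')$ by concavity. This proves the statement on $F_H$ in Theorem \ref{main}. From now on $X$ is evaluated at $y(\zeta)$, so $\|X\|\leq C|\zeta|$.

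Next we introduce the auxiliary field. Let $b_k$ be independent standard Brownian motions and
\[
\Phi(t)=\sum_{k\geq1}b_k(t)v_k .
\]
Choose $p>n$ with $\int V^{-p/2}dq<\infty$. By (\ref{basis}), $\Phi$ is a Brownian motion in the Sobolev space $W^{r_0+2,p}(V^{-p/2}dq)$. Let $R$ be the maximum of its norm over $t\in[0,1]$. Then $|\partial_q^\alpha\Phi|\leq CRV^{1/2}$ for $|\alpha|\leq r_0+1$, and Fernique's theorem gives $c_F>0$ such that
\[
\E\,e^{2c_FR^2}<\infty .
\]
Given $x\in\R$ and an integer $r$, put
\[
\xi=x+\Phi(1),\qquad\Psi(t)=\Phi(j/r)-(j/r)\Phi(1)\quad\hbox{for }\ j\leq rt<j+1 ,
\]
and define $Y$ by $\beta h+Y(t)=e^{i\eps\Psi(t)}(\beta h+X+i\eps\xi)e^{-i\eps\Psi(t)}$. These operators are m-sectorial for every size of the field, since $|\xi|\leq C(|x|+R)V^{1/2}$. Explicitly,
\begin{equation}\label{Y}
Y=X+i\eps\xi-\eps\sigma\,\nabla\Psi\cdot(p-\kappa'a)+\tfrac12\eps^2\sigma\hbar\,|\nabla\Psi|^2 .
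\end{equation}
No time derivative of $\Phi$ appears, and the large factor $\beta$ enters only through $\sigma\le\sigma_1$ and $\eps$. Finally set
\[
\cF_\zeta=\exp\big(i\eps\Tr[f\xi]-i\eps\,\Gamma'(X)\xi\big)\,\frac{D(Y)}{D(X)},\qquad
\cZ=\frac{\sqrt{2\pi}}\eps\,e^{-\beta(F-F_H+w(0)/2)} .
\]
For each $x$ and $\Phi$, the function $\cF_\zeta$ is holomorphic in $\zeta$.

\begin{lemma}\label{HS}
For small real $\zeta$,
\[
\cZ(\kappa')=\lim_{r\to\infty}\frac1{\sqrt{2\pi}}\int_{|x|\leq\pi/\eps}\E\,\cF_\zeta\,dx .
\]
\end{lemma}

\proof For real $\zeta$ we have $\Tr[f\xi]-\Gamma'(X)\xi=\Tr[f_\beta(h+X/\beta)\xi]$. So $\cF_\zeta$ is the function $\cF_0$ built at $\kappa'$, and we may take $\zeta=0$. For a configuration $(q_1,\dots,q_N)$ let $g=(g_k)_{k\ge1}$, with $g_k=\sum_iv_k(q_i)-\Tr[fv_k]$. By (\ref{basis}) and (\ref{HE}),
\[
\mathbb H_N=\sum_ih^{(i)}+\frac{|g|^2}{2N}-Nu_0-\frac N2|\Pi u|^2-\frac{w(0)}2 .
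\]
The Feynman--Kac--It\^o formula \cite{si} represents $\Tr\wedge^Ne^{-\beta h}$ by a finite complex measure $\mathfrak m$ on continuous paths of configurations, parametrized by $t\in[0,1]$. Thus
\begin{equation}\label{FK}
e^{-\beta(F-F_H+w(0)/2)}\det(1+e^{-\beta h})=\int\exp\Big(-\frac{\eps^2}2\int_0^1|g(t)|^2dt\Big)\,d\mathfrak m .
\end{equation}
Let $\cU$ be the operator $\cU_Y$ at $x=0$. It contains the potential $i\eps\Phi(1)$, and at each time $j/r$ the factor $e^{-i\eps(\Psi(j/r)-\Psi((j-1)/r))}$. The same formula therefore gives
\[
e^{i\eps\Tr[f\Phi(1)]}\Tr\wedge^N\cU=\int\exp\Big(-i\eps\sum_k\int_0^1g^{(r)}_k(t)\,db_k(t)\Big)\,d\mathfrak m ,
\]
where $g^{(r)}(t)=g(j/r)+\int_0^1g-\frac1r\sum_{l=1}^rg(l/r)$ for $j-1<rt\leq j$. Its expectation is the right side of (\ref{FK}) with $g^{(r)}$ in place of $g$. On every path $g$ is continuous with values in $\ell^2$, so $g^{(r)}\to g$ uniformly, and dominated convergence applies. It remains to insert
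\[
\Tr\wedge^N\cU=\frac\eps{2\pi}\int_{|x|\leq\pi/\eps}e^{i\eps xN}\det(1+e^{-i\eps x}\cU)\,dx
\]
and to recall that $N=\Tr f$. \QED

Let $\varrho=|x|+R$. If $\eps\varrho\leq c_0$, with $c_0$ small, Lemma \ref{det} applies to (\ref{Y}), and we expand $\log\cF_\zeta$ in powers of $(x,\Phi)$. The constant term and the term linear in $\xi$ vanish by construction. The term linear in $\Psi$ vanishes for real $\zeta$, because the current is a commutator with $h+X/\beta$; hence it vanishes for all $\zeta$. The last term of (\ref{Y}) contributes $O(\sigma^2R^2)$ to $\Tr[fY]$. Cauchy's inequalities for $\Gamma$ now give
\begin{equation}\label{exp}
\log\cF_\zeta=-Q_2-\eps Q_3+O(\eps^2\varrho^4),\qquad|Q_k|\leq C\varrho^k ,
\end{equation}
where $Q_k$ is homogeneous of degree $k$ in $(x,\Phi)$ and holomorphic in $\zeta$. The next lemma covers fields of every size.

\begin{lemma}\label{dom}
There are $c,C>0$, independent of $r$, such that for $|\zeta|\leq c$
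\[
|\cF_\zeta|\leq Ce^{c_FR^2-cx^2}\quad(|x|\leq\pi/\eps),\qquad|e^{-Q_2}|\leq e^{c_FR^2-cx^2}\quad(x\in\R).
\]
\end{lemma}

\proof \emph{Step 1.} We claim that for all $x$ and $\Phi$
\begin{equation}\label{s1}
|\cF_\zeta|\leq e^{C|\zeta|\varrho^2}.
\end{equation}
Let $\re X$ be the symmetric part of $X$. Lemma \ref{weyl} gives $|D(Y)|\leq D(\re X)$, and Lemma \ref{det} then gives
\[
|\cF_\zeta|\leq\exp\big(C\eps^{-2}|\zeta|^2+C\eps^{-1}|\zeta|\varrho\big).
\]
This proves (\ref{s1}) when $\eps\varrho\geq c_0$, and shows that always $|\cF_0|\leq1$. When $\eps\varrho\leq c_0$, the function $\log\cF_\zeta$ is holomorphic in $\zeta$ and $O(\varrho^2)$. So $|\log\cF_\zeta-\log\cF_0|\leq C|\zeta|\varrho^2$, and (\ref{s1}) follows again.

\emph{Step 2.} For $\zeta=0$ and $\Phi=0$ we have $Q_2=\frac12(1,1)x^2$. Hence, for $\eps\varrho\leq c_0$,
\[
\log|\cF_\zeta|\leq-\tfrac12(1,1)x^2+C(R\varrho+|\zeta|\varrho^2+\eps\varrho^3).
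\]
By Lemma \ref{var} there are $c_1,C_1>0$ such that, for small $\zeta$,
\begin{equation}\label{s2}
|\cF_\zeta|\leq e^{-cx^2}\qquad\hbox{if }\ C_1R\leq|x|\leq c_1/\eps .
\end{equation}

\emph{Step 3.} Suppose that $c_1\leq\eps|x|\leq\pi$ and $|x|\geq C_2R$, where $C_2\geq2\pi C_1/c_1$ is large. Let $Y^0$ and $\cU$ be $Y$ and $\cU_Y$ at $x=0$. Then $\|Y^0\|\leq C(|\zeta|+1/C_2)$. The zeroth component of (\ref{stat}) says that $\Gamma'(X)1=0$. So $|\cF_\zeta|$ depends on $x$ only through the factor $\prod_j|1+e^{-i\eps x}\lambda_j|$, where $\lambda_j$ are the eigenvalues of $\cU$.

The eigenvalues of modulus less than $e^{-\beta}$ change this product by a factor $1+o(1)$. Indeed, Lemma \ref{weyl} with $t=1/\beta$ shows that the sum of their moduli is at most $CNe^{-\beta}$.

Let $\lambda=e^{-\tau-i\vartheta}$ be another eigenvalue, with $\tau\leq\beta$ and $|\vartheta|\leq\pi$. Evolving the eigenvector gives a non-zero periodic solution of $(\partial_t+\beta h-\tau-i\vartheta)\psi=-Y^0\psi$, with values in the domain of $h$. If $\vartheta\neq0$, Fourier series give, for the $L^2$ norms in $(t,q)$,
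\[
\|\Lambda\psi\|\leq\sup_{j,m}\frac{1+|e_j|}{|\beta e_j-\tau+i(2\pi m-\vartheta)|}\,\|Y^0\psi\|\leq\frac{C\|Y^0\|}{|\vartheta|}\,\|\Lambda\psi\| .
\]
So $|\vartheta|\leq c_1/4$ when $C_2$ is large and $\zeta$ is small. Consequently $|1+e^{-i\eps x}\lambda|\leq|1+e^{-ic_1/2}\lambda|$. Thus $|\cF_\zeta|$ is at most twice its value at $x=c_1/2\eps$, where (\ref{s2}) applies. This gives $|\cF_\zeta|\leq2e^{-cx^2}$, with a smaller $c$.

Steps 2 and 3 prove the first bound for $|x|\geq C_2R$. For $|x|\leq C_2R$ it follows from (\ref{s1}), once $\zeta$ is small enough. Scaling the field to zero in (\ref{s1}) and (\ref{s2}) gives the same two inequalities for $e^{-Q_2}$, with no upper limit on $|x|$, and hence the second bound. \QED

\proof[Proof of Theorem \ref{main}] For all fields,
\[
|\cF_\zeta-e^{-Q_2}(1-\eps Q_3)|\leq C\eps^2(1+\varrho)^6\big(|\cF_\zeta|+|e^{-Q_2}|\big).
\]
This follows from (\ref{exp}) if $\eps(1+\varrho)^3\leq c_0$, and is trivial otherwise. The term $e^{-Q_2}Q_3$ is odd in $(x,\Phi)$. By Lemma \ref{dom},
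\begin{equation}\label{comp}
\int_{|x|\leq\pi/\eps}\E\,\cF_\zeta\,dx=\int_\R\E\,e^{-Q_2}\,dx+O(\eps^2),
\end{equation}
and both integrals are holomorphic and bounded for $|\zeta|<c$, uniformly in $r$.

We compute the Gaussian integral for real $\zeta$; as before we may take $\zeta=0$. Undoing the gauge transformation, $\cF_0$ is the free grand-canonical expectation of a time-ordered exponential, in which the centered density is coupled to $i\eps(\xi\,dt+d\Psi)$. By second order perturbation theory (first for bounded fields, then by continuity), $Q_2$ is one half of the quadratic form in $\xi\,dt+d\Psi$ whose kernel is the 1-periodic function of $t-t'$ given by
\[
(v,v')\mapsto\eps^2\sum_{i,j}v_{ij}v'_{ji}f_i(1-f_j)e^{-\beta(t-t')(e_j-e_i)},\qquad0\leq t-t'\leq1 ;
\]
compare (\ref{second}). The $m$-th Fourier coefficient of this kernel is $K(\omega_m)$. Hence
\[
Q_2=\tfrac12(\xi,\xi)+\sum_{m\geq1}(2\pi m)^2\Big(\Psi_m,\frac\cL{\cL+i\omega_m}\Psi_m\Big),\qquad\Psi_m=\int_0^1e^{-2\pi imt}\Psi(t)\,dt .
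\]
By (\ref{KJ}) and Parseval's identity, the sum is bounded by $\sigma^2\int(J_{\Psi(t)},J_{\Psi(t)})dt$. So it converges as $r\to\infty$ to the same expression for the Brownian bridge $\Phi(t)-t\Phi(1)$. For the bridge, the coordinates of $2\pi im\Psi_m$, $m\geq1$, are independent standard complex Gaussian variables, independent of $\Phi(1)$. Therefore
\[
\lim_{r\to\infty}\frac1{\sqrt{2\pi}}\int_\R\E\,e^{-Q_2}dx=\det(\Pi+K(0))^{-1/2}\prod_{m\geq1}\det(1+K(\omega_m))^{-1}=e^{-\cE/2}.
\]

By Lemma \ref{HS}, (\ref{comp}) and Vitali's theorem, $\cZ$ and $e^{-\cE/2}$ extend to bounded holomorphic functions of $\zeta$ which differ by $O(\eps^2)$. At $\zeta=0$ they are bounded below, so on a smaller fixed disc we may take logarithms. We obtain $\log\cZ=-\cE/2+O(\beta/N)$, which is (\ref{F}). \QED

\section{A ``trace formula'' for the interacting gas}

In this section $n=2$, except in Proposition \ref{fixed}. We fix $\kappa_0\in\R$ and $s>0$, and take
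\begin{equation}\label{reg}
\sigma=\frac s{|\log\hbar|},\qquad\kappa=\kappa_0+\hbar z,\qquad z\ \hbox{bounded}.
\end{equation}
Let $\varphi^t$ be the flow of $\cH=\frac12(p-\kappa_0a)^2+U$ on $\Sigma=\{\cH=0\}$. We assume that it is clean up to time $2s$:

\begin{description}
\item{(H.6)} The solutions in $]0,2s]\times\Sigma$ of $\varphi^t(q,p)=(q,p)$ form finitely many disjoint compact connected manifolds $\gamma=\{T_\gamma\}\times Z_\gamma$, of dimension $d_\gamma=1$ or $2$, whose tangent spaces are given by the linearized equation.
\end{description}

If $d_\gamma=1$, this says that the Poincar\'e map $P_\gamma$ has no eigenvalue 1, which is the hypothesis of \cite{cr}; we call $\gamma$ an isolated orbit. If $d_\gamma=2$ we call $\gamma$ a torus. The resonant tori of an integrable system satisfying the twist condition are of this kind. We set
\[
\eta=\hbar\ \hbox{ if there is no torus},\qquad\eta=\hbar^{1/2}\ \hbox{ otherwise}.
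\]

We recall two more one-particle results. Let $\rho\in C_0^\infty(\R)$ be even, equal to 1 near 0, with small support, and let $\widetilde\rho(\lambda)=(2\pi\hbar)^{-1}\int\rho(t)e^{it\lambda/\hbar}dt$. For a symbol $A_t(q,p)$, smooth in $(t,q,p)$, with $t$ in a compact set and $(q,p)$ near $\Sigma$ on its support, put
\[
I(A_\cdot)=\int\Tr\big[e^{-it\widehat P/\hbar}A_t\big]dt .
\]

\noindent{\bf (S2)} (Short times, \cite{ro,ds}.) \emph{In the setting of (S1),
\[
(n_A*\widetilde\rho)(\lambda)=\int_{P\leq\lambda}A+\hbar^2c_A(\lambda)+O(\hbar^4),\qquad
\frac{I(\rho A_\cdot)}{2\pi\hbar N}=\int_{P=0}A_0+\hbar c'+O(\hbar^2).
\]
The coefficients are smooth in $(\lambda,\kappa,u)$ and are determined by the functional calculus; $c'$ depends linearly on $A_t$ and $\partial_tA_t$ at $t=0$.}

\medskip\noindent{\bf (S3)} (Clean trace formula, \cite{dg,me,pu,crr}.) \emph{Assume (H.6). Let $P=\cH+\hbar P_1$ with $P_1$ real and bounded in $\cS^1$, and let $A_t$ be supported in $0<t<2s$. Then
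\[
I(A_\cdot)=\sum_\gamma\hbar^{(1-d_\gamma)/2}\Big[e^{iS_\gamma/\hbar+i\pi\nu_\gamma/4}\int_{Z_\gamma}A_{T_\gamma}\,e^{-i\int_0^{T_\gamma}P_1\circ\varphi^tdt}\,d\mu_\gamma+O(\hbar)\Big].
\]
Here $S_\gamma=\oint p\,dq$, the integer $\nu_\gamma$ is a Maslov index, and $d\mu_\gamma$ is a smooth positive density invariant under the flow. For an isolated orbit, $d\mu_\gamma=|\det(1-P_\gamma)|^{-1/2}dt$ over one primitive period $T_\gamma^*$.}

\medskip
All remainders are controlled by finitely many derivatives of the symbols. The usual statements concern a fixed observable multiplied by a function of $t$; the general case follows by Fourier series in $t$.

For a point of $Z_\gamma$, let $\phi_\gamma=\int_0^{T_\gamma}a(q_t)\cdot\dot q_t\,dt$ be the flux enclosed by its orbit. Put
\[
\Theta_\gamma=\frac{S_\gamma}\hbar+\frac{\pi\nu_\gamma}4+z\phi_\gamma,\qquad c_\gamma=\frac{\hbar^{(1-d_\gamma)/2}}{\sigma\sinh(\pi T_\gamma/\sigma)} .
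\]
With $B=\partial_1a_2-\partial_2a_1$, we define the Landau susceptibility and the oscillating free energy by
\begin{align}
\chi_L&=-\frac1{24\pi}\int_{U<0}B(q)^2dq,\nonumber\\
F_{osc}&=\hbar\sum_\gamma\frac{c_\gamma}{T_\gamma}\int\cos\Theta_\gamma\,d\mu_\gamma
+\frac1{2N}\sum_{\gamma,\gamma'}c_\gamma c_{\gamma'}\iint w_*(q,q')\sin\Theta_\gamma\sin\Theta_{\gamma'}\,d\mu_\gamma\,d\mu_{\gamma'} .\label{Fosc}
\end{align}
The function $F_{osc}$ depends on $\kappa$ through $z$ only. Its second term is the screened electrostatic energy of the density oscillations, as predicted in \cite{sc,untb}. For $w=0$ it is the canonical correction of \cite{agi,ruj}.

\begin{theorem}\label{trace}
Assume (H.1--6). In the regime (\ref{reg}), the $N$-body response satisfies
\[
M=\kappa\chi_L-\partial_\kappa F_{osc}+O(\eta|\log\hbar|),\qquad\chi=\chi_L-\partial_\kappa^2F_{osc}+o(\eta/\hbar).
\]
In particular, if there is no torus,
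\begin{equation}\label{gutz}
\chi=\chi_L+\frac1\hbar\sum_\gamma\frac{T^*_\gamma}{T_\gamma}\,\frac{\phi_\gamma^2\,\cos\Theta_\gamma}{|\det(1-P_\gamma)|^{1/2}\ \sigma\sinh(\pi T_\gamma/\sigma)}+o(1).
\end{equation}
\end{theorem}

The thermal factor is about $\hbar^{\pi T_\gamma/s}$. So in (\ref{gutz}) every orbit with $T_\gamma\leq s/\pi$ which encloses flux has a larger amplitude than the Landau term.

Below, $\delta$ is a small positive number which may decrease from line to line. We first record how real estimates are differentiated.

\begin{lemma}\label{diff}
Let $g$ be holomorphic and $O(\hbar^{-C})$ in the unit disc, and $O(\hbar^b)$ on its real diameter. Then $g^{(j)}(0)=O(\hbar^b|\log\hbar|^j)$.
\end{lemma}

\proof In each half disc, the harmonic measure of the semicircle seen from $z$ is $O(|z|)$. By the two constants theorem $g=O(\hbar^b)$ for $|z|\leq1/|\log\hbar|$. Cauchy's inequalities conclude. \QED

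\begin{lemma}\label{LH}
The Hartree magnetization $M_H=-\partial_\kappa F_H$ satisfies
\[
M_H=\kappa\chi_L-\partial_\kappa F_{osc}+O(\eta\hbar^\delta).
\]
\end{lemma}

\proof As in \cite{cr} we start from
\begin{equation}\label{fourier}
-f_\beta'(e)=\frac1{2\pi\hbar}\int R_\sigma(t)e^{-ite/\hbar}dt,\qquad R_\sigma(t)=\frac{\pi t/\sigma}{\sinh(\pi t/\sigma)},
\end{equation}
which implies
\[
f_\beta(e)=(f_\beta*\widetilde\rho)(e)+\frac1{2\pi}\int(1-\rho(t))\frac{R_\sigma(t)}{it}e^{-ite/\hbar}dt .
\]
Choose an even $\rho_1\in C_0^\infty(]-2s,2s[)$, equal to 1 for $|t|\leq3s/2$. In the regime (\ref{reg}), since $3\pi/2>9/2$,
\begin{equation}\label{damp}
(1-\rho)R_\sigma=O(\hbar^\delta),\qquad(1-\rho_1)R_\sigma=O(\hbar^{9/2})\qquad\hbox{in the Schwartz space.}
\end{equation}
Write $u=u_*+\hbar y$; by Proposition \ref{hartree}, $y$ is bounded. Let $A\in\cS^b$ be real. The part $1-\rho_1$ contributes $O(N\hbar^{9/2})$ to $\Tr[fA]$. In the part $\rho_1-\rho$ we insert an energy cut-off, at a cost $O(\hbar^\infty)$, and apply (S3) with $P_1=-z\,a\cdot\dot q+v_y+O(\hbar)$. Negative times give the complex conjugate. Denoting by a bar the average along a periodic orbit, we get
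\begin{equation}\label{one}
\Tr[fA]=-N\int f'_\beta\,(n_A*\widetilde\rho)\,d\lambda+\sum_\gamma c_\gamma\int A\sin(\Theta_\gamma-T_\gamma\overline{v_y})\,d\mu_\gamma+O(\eta\hbar^\delta).
\end{equation}
Note that $c_\gamma=O(\eta\hbar^{\delta-1})$ and $N\hbar^2=1/4\pi^2$.

We first take for $A$ the potentials $v_{y'}$, $|y'|=1$. By (S2), the first term of (\ref{one}) divided by $N$ is
\[
\int_{P\leq0}v_{y'}+O(\beta^{-2})=\int_{\cH\leq0}v_{y'}-\hbar\langle y',K_*y\rangle+O(\beta^{-2}),
\]
because these integrals do not depend on $\kappa$. We subtract the Thomas--Fermi equation from (\ref{HE}), and put $O_k=\sum_\gamma c_\gamma\int v_k\sin\Theta_\gamma\,d\mu_\gamma$ and $\mathbf O=(O_k)_{k\ge0}$. We find in $\ell^2$
\[
(\Pi+K_*)y=(N\hbar)^{-1}\mathbf O+O(\eta|y|+\hbar\sigma^{-2}).
\]
Since $\eta^2\leq\hbar$, it follows that
\begin{equation}\label{y}
|y|^2=O(\hbar),\qquad y=(N\hbar)^{-1}(\Pi+K_*)^{-1}\mathbf O+O(\hbar\sigma^{-2}).
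\end{equation}

Next, by stationarity in $u$, $M_H=\Tr[fA]$ with $A=-\partial_\kappa H_\kappa=a\cdot(p-\kappa a)$. Here $\int_{P\leq\lambda}A=0$, by oddness. To find $c_A$ we use the functional calculus, which gives for a test function $\psi$
\[
N^{-1}\Tr\psi(\widehat P)=\int\psi(P)-\frac{\hbar^2}{24}\int\psi''(P)\big(\kappa^2B^2+\Delta(V+v_u)\big)+O(\hbar^4).
\]
Differentiating in $\kappa$ at fixed $u$ yields $c_A(\lambda)=-\frac\kappa{12}\int_{P=\lambda}B^2$. As $\int_\Sigma B^2=2\pi\int_{U<0}B^2dq$, the first term of (\ref{one}) is $\kappa\chi_L+O(\hbar^{3/2})$.

In the second term we replace $A$ by its orbit average $\phi_\gamma/T_\gamma+O(\hbar)$, and expand the sine to first order in $y$. Using the invariance of $d\mu_\gamma$ and (\ref{y}), we obtain
\[
\sum_\gamma\frac{c_\gamma}{T_\gamma}\int\phi_\gamma\sin\Theta_\gamma\,d\mu_\gamma-\frac1{N\hbar}\big\langle\partial_z\mathbf O,(\Pi+K_*)^{-1}\mathbf O\big\rangle+O(\eta\hbar^\delta).
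\]
This is $-\hbar^{-1}\partial_zF_{osc}+O(\eta\hbar^\delta)$. \QED

\begin{lemma}\label{LE}
As a function of real $z$, $\cE(z)=\cE(0)+\hbar bz+O(\eta\hbar^\delta)$, where $b$ is bounded and independent of $z$.
\end{lemma}

\proof Consider $C(\tau)=(A,e^{i\tau\cL}A')$ for bounded $\tau$, where $A,A'$ are among the $v_k$ and $J_{v_k}$. Let $\theta$ be a real cut-off with small support, equal to 1 on $[-2\lambda_0,2\lambda_0]$. Inserting $\theta(e_i)^2$ in the sum which defines $C(\tau)$ costs $O(\hbar^2)$. To see this, let $|e_i|\geq2\lambda_0$. If $e_i,e_j$ are both above $\lambda_0$ or both below $-\lambda_0$, then $f_{ij}\leq\beta e^{-\beta\min(|e_i|,|e_j|)}$, and these terms are negligible. Otherwise $f_{ij}\leq C(e_i-e_j)^2$ and $\min(e_i,e_j)\leq\lambda_0$, and (\ref{ell}) applies.

Since $f_{ij}=-\int_0^1f'_\beta(e_i+\lambda(e_j-e_i))d\lambda$, formula (\ref{fourier}) gives
\begin{equation}\label{C}
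\begin{split}
C(\tau)&=\frac1{2\pi\hbar N}\int R_\sigma(t)\Tr\big[e^{-ith/\hbar}A_t\big]dt+O(\hbar^2),\\
A_t&=\int_0^1\theta(h)A^*\big(e^{i(\tau-\lambda t)\cL}A'\big)\theta(h)\,d\lambda .
\end{split}
\end{equation}
The trace norm of $A_t$ is $O(N)$ for all $t$. For bounded $t$, by Egorov's theorem, its symbol has an expansion in $\hbar$ whose terms are supported near $\Sigma$ and smooth in $(t,\kappa,u)$.

We split the integral with $\rho$, $\rho_1-\rho$ and $1-\rho_1$. By (\ref{damp}) and (S3), the last two parts are $O(\eta\hbar^\delta)$. We have $R_\sigma(0)=1$, $R'_\sigma(0)=0$ and $R_\sigma^{(j)}=O(|\log\hbar|^j)$. So by (S2) the first part is $C_0+\hbar C_1+O(\hbar^{3/2})$, with $C_0,C_1$ smooth in $(\kappa,u)$. By (\ref{y}), $u-u_*=O(\hbar^{3/2})$. Thus $C(\tau)$ is an affine function of $z$ with slope $O(\hbar)$, up to $O(\eta\hbar^\delta)$. All these bounds are proportional to $|A||A'|$.

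In (\ref{KJ}) we may restrict the integral to $\tau\leq2|\log\hbar|$, and then $\tau/\omega_m\leq s/\pi$. Let $\Delta_m$ be the increment of $K(\omega_m)$ from $0$ to $z$. By (\ref{sum}) there is a square summable sequence $(a_k)$ such that, for all $m\geq0$,
\[
(\Delta_m)_{kl}=\frac{a_ka_l}{1+m^2}\big(\hbar b_{klm}z+O(\eta\hbar^\delta)\big),\qquad b_{klm}=O(1).
\]
Let $1+T_m$ be the inverse, at $z=0$, of $1+K(\omega_m)$, or of $\Pi+K(0)$ if $m=0$. By (\ref{Kb}), $\|T_m\|_2\leq C$. The increment of the $m$-th logarithm in $\cE$ is
\begin{equation}\label{incr}
\Tr\Delta_m+\Tr[T_m\Delta_m]+O(\|\Delta_m\|_2^2),
\end{equation}
and summing over $m$ gives the lemma. \QED

\proof[Proof of Theorem \ref{trace}] We differentiate (\ref{F}). The functions $M_H$, $\cE$ and $F_{osc}$ are holomorphic in $z$, and polynomially bounded in $1/\hbar$, on unit discs centered on the real axis. Lemmas \ref{diff} and \ref{LH} give
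\[
\partial_\kappa M_H=\chi_L-\partial_\kappa^2F_{osc}+O(\eta\hbar^{\delta-1}).
\]
By Lemmas \ref{diff} and \ref{LE}, the term $\cE/2\beta$ contributes $O(\eta|\log\hbar|)$ to $M$ and $O(\eta\hbar^{\delta-1})$ to $\chi$. Finally $\partial_\kappa\mathcal R=O(\hbar\sigma)$ and $\partial^2_\kappa\mathcal R=O(\sigma^2)=o(1)$. If there is no torus, the double sum in (\ref{Fosc}) contributes $O(\hbar^\delta)$ to $\chi$, and (\ref{gutz}) follows. \QED

When $k_BT$ is exactly of order $\hbar$, which is the mesoscopic regime of \cite{cr}, an isolated orbit contributes at order 1 to $M$ and at order $1/\hbar$ to $\chi$. The correlations are still smaller than this.

\begin{proposition}\label{fixed}
Let $n\geq2$, fix $\sigma>0$ and $\kappa_0$, and assume (H.1--5). If the periodic points have measure zero in $\Sigma$, then at $\kappa_0$
\[
M=M_H+o(1),\qquad\chi=\partial_\kappa M_H+o(1/\hbar).
\]
\end{proposition}

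\proof Formula (\ref{C}) remains valid. Under the present hypothesis, (S3) is replaced by $(2\pi\hbar N)^{-1}I(A_\cdot)=\int_\Sigma A_0+o(1)$, for any compact support in $t$ \cite{dg,pr}. Cutting (\ref{C}) off with $\rho(t/t_1)$ changes $-f'_\beta(e)$ by $\hbar^{-1}\psi(e/\hbar)$, where $\psi\to0$ in the Schwartz space as $t_1\to\infty$. For $0\leq\lambda\leq1$ we have $|\psi(x+\lambda x')|\leq o(1)(1+x'^2)/(1+x^2)$. So, as in Lemma \ref{var}, the error tends to 0 uniformly in $\hbar$.

Hence, for $\kappa=\kappa_0+\hbar z$, $C(\tau)$ tends to $\int_\Sigma A\,(A'\circ\varphi^\tau)$, which does not depend on $z$. By (\ref{KJ}), (\ref{incr}) and dominated convergence, $\cE(z)-\cE(0)\to0$ for real $z$. By Vitali's theorem the $z$-derivatives of $\cE$ tend to 0, and Theorem \ref{main} concludes. \QED

\section{Landau diamagnetism versus orbital paramagnetism}

We now take $n=2$, $\kappa=0$ and $\sigma=s/|\log\hbar|$, and average over the number of electrons. Since $2\pi\hbar=N^{-1/2}$, this models an array of samples of one shape and different sizes. Fix a non-zero $\psi\in C_0^\infty(]0,\infty[)$ with $\psi\geq0$, and put
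\[
\langle\chi\rangle=\sum_N\psi(N/\bar N)\,\chi(N)\Big/\sum_N\psi(N/\bar N),\qquad\bar N\to\infty .
\]
Let $\bar\gamma$ be the image of $\gamma$ under the time reversal $p\mapsto-p$.

\begin{theorem}\label{av}
Assume (H.1--6) with $\kappa_0=0$.

\noindent(i) If there is no torus, then $\langle\chi\rangle\to\chi_L$.

\noindent(ii) In general $\langle\chi\rangle=\langle\chi_P\rangle+o(\bar N^{1/4})$, where, summing over pairs of tori of equal action,
\begin{equation}\label{pair}
\chi_P=\pi^2\sum_{S_\gamma=S_{\gamma'}}c_\gamma c_{\gamma'}\cos\frac{\pi(\nu_\gamma-\nu_{\gamma'})}4\iint w_*(q,q')\,(\phi_\gamma-\phi_{\gamma'})^2\,d\mu_\gamma\,d\mu_{\gamma'} .
\end{equation}

\noindent(iii) Suppose that some torus has $\phi_\gamma\not\equiv0$. Let $T_*$ be the least period of such a torus, and let $s\geq4\pi T_*$. Suppose that, among the tori of period at most $2T_*$, equal actions occur only through time reversal. Suppose finally that $\phi_\gamma$ is constant on each torus of period $T_*$, or that $w_*>0$ on $\{U\leq0\}^2$. Then there is $C>0$ such that
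\[
\langle\chi\rangle\sim C\,\bar N^{\frac12-\frac{\pi T_*}s}\,(\log\bar N)^2\longrightarrow+\infty .
\]
\end{theorem}

In (\ref{pair}), $\phi_\gamma$ and $\phi_{\gamma'}$ are evaluated at the two points of integration. The flux is constant on tori when $U$ and $a$ are rotation invariant, whatever the strength of $w$. For a given $U$, the condition $w_*>0$ holds when $w(0)$ is small, since then $w_*$ is uniformly close to $1/|\Sigma|$.

\medskip
\proof At $z=0$, the quantity $-\partial_\kappa^2F_{osc}$ is a finite sum of terms $b(N)e^{2\pi iS\sqrt N}$, where $|b^{(j)}(N)|\leq C_jN^{C-j}$ and $S$ is $\pm S_\gamma$ or $\pm S_\gamma\pm S_{\gamma'}$. If $S\neq0$, Poisson summation and integration by parts show that the average of such a term is $O(\bar N^{-\infty})$. At zero field $S_\gamma=\int p^2dt>0$. So the only terms left come from the part $\frac12\cos(\Theta_\gamma-\Theta_{\gamma'})$ of the product of sines in (\ref{Fosc}), with $S_\gamma=S_{\gamma'}$. As $1/(4N\hbar^2)=\pi^2$, they have the form (\ref{pair}). A pair of isolated orbits contributes $o(1)$, and an isolated orbit paired with a torus contributes $o(\hbar^{-1/2})$. Theorem \ref{trace} now gives (i) and (ii).

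For (iii), note that $\widehat\cH$ is a real operator, and that transposition changes $A(q,p)$ into $A(q,-p)$. By (S3), time reversal therefore preserves $\nu_\gamma$ modulo 8 and carries $\mu_\gamma$ to $\mu_{\bar\gamma}$. For tori,
\[
c_\gamma c_{\gamma'}\sim4s^{-2}|\log\hbar|^2\,\hbar^{-1+\pi(T_\gamma+T_{\gamma'})/s}.
\]
If a pair in (\ref{pair}) has $T_\gamma+T_{\gamma'}\leq2T_*$, then $\gamma'\in\{\gamma,\bar\gamma\}$, and it contributes nothing unless $T_\gamma=T_*$. So the leading coefficient is a positive multiple of
\[
\sum_{T_\gamma=T_*}\ \sum_{\gamma'\in\{\gamma,\bar\gamma\}}\iint w_*\,(\phi_\gamma-\phi_{\gamma'})^2\,d\mu_\gamma\,d\mu_{\gamma'} .
\]
Time reversal changes the sign of the flux, so this is positive if $w_*>0$. If $\phi_\gamma$ is constant, the inner sum is $4\phi_\gamma^2\langle g,(\Pi+K_*)^{-1}g\rangle$, with $g_k=\int v_k\,d\mu_\gamma$. Since $g_0>0$, this is positive when $\phi_\gamma\neq0$. Finally $\frac12-\pi T_*/s\geq\frac14$, so this term dominates the remainder in (ii). \QED

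\begin{remark}\rm
Both behaviours occur for every interaction $w$. Indeed $U$ can be prescribed, subject to $\int\rho_*=1$: one defines $V$ by (\ref{TF}), with $\mu$ large. Take the constant field $a=\frac12(-q_2,q_1)$. Case (i) holds for $U=\frac12q_1^2+q_2^2-E$, and whenever the orbits of period at most $2s$ are all hyperbolic.

For case (iii) take the circular dot $U=\frac12|q|^2+\lambda|q|^4-E$, with $\lambda>0$ small. Let $L$ be the angular momentum and $(I\pm L)/2$ the action variables. Averaging gives $\cH+E=I+\frac\lambda2(3I^2-L^2)+O(\lambda^2)$. So on $\Sigma$ we have $|L|\leq E+O(\lambda)$, and $I$ is an even function of $L$ with $I(0)=E+O(\lambda)$ and $I''=\lambda+O(\lambda^2)$. This is the twist condition. Outside a countable set of $\lambda$, $I'$ is irrational at the circular orbits, and then (H.6) holds for every $s$.

The tori are given by $I'(L)=j/k$, with $j\equiv k$ modulo 2. They have period $T=\pi k(1+O(\lambda))$ and flux $LT/2$, so $T_*\approx\pi/\lambda E$. Up to the period $2T_*$ only $|j|\leq2$ occurs, and the action is $\pi(kI(0)-jL/2+O(\lambda))$. Up to $O(\lambda)$, the number $jL/2$ is $0$ for $j=0$, lies in $[E/4,E/2]$ for $|j|=1$, and is $E$ for $|j|=2$. Hence the action determines $k$ and $|j|$, and all the hypotheses of (iii) hold for $s\geq4\pi T_*$.
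\end{remark}

\begin{remark}\rm
As $s$ increases, the exponent in (iii) approaches that of the law $\langle\chi\rangle/|\chi_L|\propto\sqrt N$, predicted in \cite{vo,ruj} for integrable dots at $k_BT$ of order $\hbar$. We have not proved that limiting law. By Proposition \ref{fixed}, what is missing concerns only the Hartree magnetization $M_H=-\Tr[f_\beta(h)\partial_\kappa\widehat H_\kappa]$: it is a one-particle trace formula for times of order $|\log\hbar|$. For results in that direction in hyperbolic systems, see \cite{fa,mo}.
\end{remark}

\end{document}
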